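\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tX}{\tilde X}
\newcommand{\tM}{\tilde M}
\newcommand{\pinf}{\partial^\infty}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\F}{\mathbb F_2}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}

\title{Short proofs of P-manifold rigidity and of the boundary Cartan--Hadamard theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lafont's theorem that simple, thick, negatively curved P-manifolds of dimension $\geq 6$ are topologically rigid. The chambers are recovered from the fundamental group by a parity argument on a tree, with no use of the boundary at infinity. Independently, we prove his Cartan--Hadamard theorem for manifolds with totally geodesic boundary in all dimensions, using neither Cannon's theorem on Sierpi\'nski curves nor the annulus theorem.
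\end{abstract}

\maketitle

\section{Introduction.}

By the work of Farrell and Jones, a closed negatively curved manifold of dimension $\geq 5$ is determined up to homeomorphism by its fundamental group. Lafont \cite{L} extended this to a class of singular spaces, in which manifolds branch along hypersurfaces. The purpose of this paper is to simplify his proof. The spaces in question are the following.

\begin{Def}
Take finitely many compact, connected, negatively curved Riemannian $n$-manifolds with non-empty totally geodesic boundary, called \emph{chambers}, and finitely many closed connected Riemannian $(n-1)$-manifolds, called \emph{walls} ($n\geq2$). Identify each boundary component of each chamber isometrically with a wall. Suppose that the resulting space is connected, that no chamber is attached twice to the same wall, and that each wall lies in at least three chambers. This space is then a \emph{simple, thick, negatively curved P-manifold} of dimension $n$.
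\end{Def}

The main result of \cite{L} is:

\begin{Thm}[Topological rigidity]\label{rigid}
If $X_1$ and $X_2$ are simple, thick, negatively curved P-manifolds of dimension $\geq 6$, then every isomorphism $\pi_1(X_1)\to\pi_1(X_2)$ is induced by a homeomorphism $X_1\to X_2$.
\end{Thm}

The chambers and walls express $\pi_1(X)$ as the fundamental group of a graph of groups. Our argument recovers this structure with no restriction on the dimension.

\begin{Cor}[Diagram rigidity]\label{diagram}
In every dimension $n\geq 2$, simple, thick, negatively curved P-manifolds with isomorphic fundamental groups have isomorphic graphs of groups.
\end{Cor}

The route to Theorem \ref{rigid} in \cite{L} passes through the second theorem of that paper, stated there for $n\neq5$.

\begin{Thm}[Cartan--Hadamard]\label{CH}
Let $M_1,M_2$ be compact, connected, negatively curved manifolds of dimension $n\geq 2$, each with non-empty totally geodesic boundary. Then their universal covers satisfy:
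\begin{enumerate}
\item $\pinf\tM_1$ and $\pinf\tM_2$ are homeomorphic;
\item $\tM_1$ and $\tM_2$ are homeomorphic.
\end{enumerate}
\end{Thm}

We prove both theorems. The two proofs are independent, and a reader interested only in Theorem \ref{rigid} can go directly to Section 3.

Section 2 treats Theorem \ref{CH}. The proof in \cite{L} rests on Cannon's characterization of Sierpi\'nski curves \cite{C}, which extends that of Whyburn and depends on the annulus theorem and on a decomposition theorem. The case $n=5$ is known to follow in the same way from later results in dimension four; see \cite{dS}. We observe that the annuli one needs are visible in the geometry: they are swept out by the rays normal to a geodesic segment. What remains is a back-and-forth construction with two radial moves. Part (2) then follows from a single formula.

Section 3 treats Theorem \ref{rigid}. In \cite{L} the walls are located by characterizing the branching points of $\pinf\tX$. This uses Theorem \ref{CH}, Cannon's theorem, the strong Jordan separation method of \cite{L2}, a theorem of Sierpi\'nski on continua, and separation lemmas from \cite{L1}. We replace all of this by one observation (Proposition \ref{elliptic}). Each chamber defines a non-zero class in $H^n_c(\tX;\F)$, and the stabilizer of any non-zero class fixes a vertex of the Bass--Serre tree.

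\begin{Rmk}
(1) Like \cite{L}, we finish the proof of Theorem \ref{rigid} with the topological rigidity theorem for manifolds (Theorem \ref{FJ} below). This is the only deep result used in the paper. Some such input is unavoidable: applied to three copies of a chamber glued along their boundaries, Theorem \ref{rigid} yields topological rigidity for the chamber itself.

(2) Proposition \ref{packing} is a special case of the Whyburn--Cannon theorem; for a general treatment through decomposition spaces see Banakh and Repov\v s \cite{BR}. Our proof of it combines three known devices: the conjugation trick for stable homeomorphisms \cite{BG}, the layered radial squeeze of shrinking theory \cite[\S8]{D}, and the control of a homeomorphism by a neighborhood of a relation, as in Ancel's account of Freedman's approximation theorem \cite{A}. The passage to the double, and Claim 1, follow \cite{L}. The journal version of \cite{L} also has a smooth form of Theorem \ref{CH}(2), which we do not discuss.

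(3) Describing top cohomology in terms of chambers is familiar from buildings \cite{BS}. Coarse homological methods were applied to trees of spaces by Mosher, Sageev and Whyte \cite{MSW}, and comparing two trees through their elliptic subgroups is standard \cite{F}. Corollary \ref{diagram} is due to Lafont for $n=2$ \cite{L3}, for hyperbolic chambers \cite{L1,L2}, and for $n\geq6$ \cite{L}.
\end{Rmk}

\section{Universal covers of manifolds with geodesic boundary.}

We begin with the topological part of the argument. Let $D_r\subset\mathbb R^m$ be the closed ball of radius $r$ about the origin, where $m\geq1$. Put $D=D_2$, and let $G$ be the group of homeomorphisms of $D$ that fix $\partial D$ pointwise.

\begin{Def}
A \emph{cell} is the image of $D_1$ under a homeomorphism of $D$. A \emph{packing} is a family of disjoint cells which has dense union and is \emph{null}, meaning that for each $\epsilon>0$ only finitely many members have diameter $\geq\epsilon$.
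\end{Def}

The radial extension of a homeomorphism of $\partial D$ preserves $D_1$, so every cell has the form $g(D_1)$ with $g\in G$. We will use the following property of a null family of disjoint cells.
\begin{itemize}
\item[$(\dagger)$] Let $K$ be a member, or a point lying in no member, and let $V\supset K$ be open. Then $K$ has a neighborhood $V'\subset V$ such that every member meeting $V'$ lies in $V$.
\end{itemize}
To see this, take a compact neighborhood of $K$ in $V$, and delete from it the finitely many members that meet both it and $D-V$.

\begin{Lem}\label{moves}
Let $A$ be a member of a packing, and let $U\supset A$ be open.
\begin{enumerate}
\item For each cell $E\subset A$ there is an $s\in G$, supported in $U$, with $s(A)=E$.
\item For each $\delta>0$ there is an $s\in G$, supported in $U$, such that $\diam s(A')<\delta$ for $A'=A$ and for every member $A'$ not fixed pointwise by $s$.
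\end{enumerate}
\end{Lem}

\begin{proof}
Both statements are invariant under $G$ (the second by uniform continuity), so we may assume $A=D_1$.

(1) Write $E=g(D_1)$ with $g\in G$. Choose $r\in(1,2)$ with $D_r\subset U$, and a radial homeomorphism $\sigma:D\to D_r$ that is the identity on $D_1$. Let $s=\sigma g\sigma^{-1}$ on $D_r$, and extend by the identity. Then $s(A)=\sigma(E)=E$.

(2) Fix an integer $\ell>6/\delta$. Choose $r_\ell\in(1,2)$ so that $D_{r_\ell}\subset U$ and every member $A'\neq A$ meeting $D_{r_\ell}$ has diameter $<1/\ell$. Using $(\dagger)$, choose $r_\ell>\dots>r_1>1$ in turn so that no member meets two of the spheres $\partial D_{r_j}$. Set $s(x)=\rho(|x|)\,x/|x|$, where $\rho$ interpolates linearly between
\[\rho(0)=0,\qquad \rho(r_j)=jr_\ell/\ell,\qquad \rho(2)=2.\]
Then $s$ is supported in $D_{r_\ell}$, and $s(A)\subset D_{2/\ell}$. On any other member $A'$ meeting $D_{r_\ell}$, the function $\rho(|x|)$ varies by at most $4/\ell$, and $x/|x|$ varies by at most $1/\ell$. Hence $\diam s(A')\leq 6/\ell$.
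\end{proof}

\begin{Prop}\label{packing}
For any two packings $\cA,\cB$ of $D$, some homeomorphism of $D$ carries $\cA$ onto $\cB$.
\end{Prop}

\begin{proof}
Starting from the identity, we repeatedly modify an element $h\in G$. At each moment, finitely many pairs $A\in\cA$, $B\in\cB$ with $h(A)=B$ have been declared \emph{matched}, and $h$ is never altered on these again. All other members are \emph{free}. Let $[x]$ be the free member of $\cA$ containing $x$, or $\{x\}$ if there is none. Define $\langle y\rangle$ likewise for $\cB$. We also keep an open set $N\subset D\times D$, which is initially everything and only decreases, such that
\[
[x]\times\langle h(x)\rangle\subset N\quad\text{for all }x\in D.\tag{$*$}
\]
Declaring a new pair matched preserves $(*)$. The set-up is symmetric in $(\cA,h)$ and $(\cB,h^{-1})$.

\smallskip
\emph{Permitted moves.} The set $N'=\{(x,y):[x]\times\langle y\rangle\subset N\}$ is open by $(\dagger)$, and $(*)$ says that it contains the graph of $h$. If $A\in\cA$ is free, then $[x]=A$ for all $x\in A$, so $N'$ contains $A\times h(A)$. Hence $N'$ contains $U\times h(U)$ for some open $U\supset A$ missing the matched cells. We may therefore replace $h$ by $hs$, for any $s\in G$ supported in $U$, without losing $(*)$. In particular, both moves of Lemma \ref{moves} are permitted at any free cell.

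\smallskip
\emph{Any free cell can be matched.} Say $A\in\cA$ is free. By density, the interior of $h(A)$ meets the interior of some $B\in\cB$, and $B$ is necessarily free. Choose a cell $E\subset A\cap h^{-1}(B)$. Apply move (1) at $A$, with $s(A)=E$. The new $h$ takes $A$ to a cell inside $B$. Now apply move (1) at $B$, replacing $h^{-1}$ by $h^{-1}t$, where $t(B)=h(A)$. After this $h(A)=B$.

\smallskip
\emph{Stage $k$.} Let $k$ be odd. First match cells until all free members of both packings have diameter $<2^{-k}$. Only finitely many free $A\in\cA$ have $\diam h(A)\geq2^{-k}$. Move (2) at such a cell, with $\delta$ small, lowers their number. Repeat until none remain, and call the resulting map $h_k$. Now intersect $N$ with
\[\{(x,y):|y-h_k(x)|<2^{1-k}\}.\]
This preserves $(*)$, because $h_k([x])$ and $\langle h_k(x)\rangle$ both contain $h_k(x)$ and have diameter $<2^{-k}$. For even $k$, do the same with the roles of $(\cA,h)$ and $(\cB,h^{-1})$ exchanged.

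\smallskip
By $(*)$, for all $j\geq k$ we have $\|h_j-h_k\|_\infty\leq2^{1-k}$ if $k$ is odd, and $\|h_j^{-1}-h_k^{-1}\|_\infty\leq 2^{1-k}$ if $k$ is even. So $h_j$ and $h_j^{-1}$ converge uniformly to mutually inverse maps. Every cell is eventually matched, so the limit carries $\cA$ onto $\cB$.
\end{proof}

We turn to the geometry. Let $M$ be as in Theorem \ref{CH}, scaled to have curvature $\leq-1$. The metric on the double of $M$ is $C^2$, and the universal cover $H$ of the double is a CAT($-1$) Hadamard manifold. We use standard facts about such spaces \cite{BH}, notably that asymptotic rays come arbitrarily close to each other.

The convex subset $\tM\subset H$ is obtained by deleting the interiors of closed half-spaces $Y_0,Y_1,\dots$, bounded by the components $Z_i$ of $\partial\tM$. Since $M$ is compact, the $Y_i$ form a locally finite family and lie at positive distance from one another. Put $A_i=\pinf Y_i$. Seen from a point of $Z_i$, this is a closed hemisphere of $\pinf H$; let $U_i$ be its interior.

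Fix $o$ in the interior of $\tM$, and identify $\pinf H$ with the unit sphere $S\subset T_oH$. A ray from $o$ that meets $Z_i$ crosses it transversally. By convexity it then stays in $Y_i$ and diverges from $Z_i$, so it ends in $U_i$. A ray that misses $Z_i$ ends in the opposite closed hemisphere. Therefore
\[\pinf\tM=S-\bigcup U_i.\]

\medskip
\noindent\textbf{Claim 1:} The $A_i$ are disjoint, form a null family, and have dense union.

\begin{proof}
They are disjoint because the $Y_i$ are at positive distance from one another. They form a null family because $d(o,Y_i)\to\infty$, and a convex set far from $o$ subtends a small angle at $o$. Finally, let $v\in\pinf\tM$. Choose $y_k\in\partial\tM$ within distance $\diam M$ of $\exp_o(kv)$. The directions from $o$ to the $y_k$ lie in $\bigcup U_i$ and converge to $v$.
\end{proof}

\noindent\textbf{Claim 2:} For $i\neq0$, the pair $(S-U_0,A_i)$ is homeomorphic to $(D,D_1)$, with $m=n-1$.

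\begin{proof}
Since $Z_0$ and $Z_i$ share no point at infinity, they are joined by a shortest segment $c$, which is perpendicular to both. Let $\Sigma$ be the set of unit vectors, based at points of $c$, that make an angle $\geq\pi/2$ with every direction along $c$ from their base point. This is an $(n-1)$-sphere. It consists of the cylinder $S^{n-2}\times c$ of normal vectors, capped by a hemisphere at each end.

Send each vector of $\Sigma$ to the endpoint of its ray. The nearest point projection to $c$ is $1$-Lipschitz and takes each of these rays to its base point. So rays with different base points stay a definite distance apart, and are not asymptotic. Thus the continuous map $\Sigma\to\pinf H$ is injective, and by invariance of domain it is a homeomorphism. It takes the two caps to $A_0$ and $A_i$. Hence $S-U_0$ is the ball $A_i$ with a collar $S^{n-2}\times c$ attached.
\end{proof}

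\noindent\textbf{Claim 3:} $\tM$ is homeomorphic to the closed unit ball of $T_oH$ with the subset $\pinf\tM\subset S$ removed.

\begin{proof}
For $v\in S$, let $\tau(v)\in(0,\infty]$ be the time at which the ray $\exp_o(tv)$ leaves $\tM$. Where $\tau$ is finite, it is continuous by transversality. It is infinite exactly on $\pinf\tM$. It is continuous there too, since such a ray stays in the interior of $\tM$. The required homeomorphism is
\[\exp_o(tv)\longmapsto\frac{\arctan t}{\arctan\tau(v)}\;v.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{CH}]
By Claims 1 and 2, for each of $M_1,M_2$ the sets $A_i$ with $i\neq0$ form a packing of $S-U_0\cong D$. Proposition \ref{packing} gives a homeomorphism carrying one packing onto the other. Extend it over $A_0$ by coning. We obtain a homeomorphism between the two spheres that takes $\pinf\tM_1$ onto $\pinf\tM_2$, which proves (1). Its radial extension to the unit balls proves (2), by Claim 3.
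\end{proof}

\section{Rigidity of P-manifolds.}

Let $X$ be a simple, thick, negatively curved P-manifold of dimension $n\geq2$, and put $\Gamma=\pi_1(X)$. After scaling, $\tX$ is CAT($-1$) \cite[II.11]{BH}. From now on, \emph{chambers} and \emph{walls} are the connected lifts to $\tX$ of those of $X$. They are convex, hence contractible. The stabilizer $\Gamma_V$ of a chamber or wall $V$ acts on it freely and cocompactly.

Let $T$ be the Bass--Serre tree. Its vertices are the chambers and the walls, and each wall is joined to the chambers containing it. A wall has valence at least three. Its stabilizer is non-trivial and fixes each adjacent chamber, because the gluing maps are homeomorphisms.

\begin{Lem}\label{stab}
\begin{enumerate}
\item Distinct chambers $W,W'$ share a wall if and only if $\Gamma_W\cap\Gamma_{W'}\neq1$.
\item The stabilizer of a chamber fixes no other vertex of $T$.
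\end{enumerate}
\end{Lem}

\begin{proof}
A non-trivial element of $\Gamma$ has a unique axis, which lies in every wall that the element preserves. Since walls are disjoint, the element preserves at most one wall.

If $W$ and $W'$ share a wall, its stabilizer fixes both. Otherwise the path from $W$ to $W'$ in $T$ contains two walls, and $\Gamma_W\cap\Gamma_{W'}$ fixes them. This gives (1).

If $\Gamma_W$ fixes another vertex, it fixes a wall $B\subset W$. Any other wall $B'\subset W$ would satisfy $1\neq\Gamma_{B'}\subset\Gamma_W\subset\Gamma_B$, which is impossible. So $\partial W=B$, and the compact manifold $W/\Gamma_W$ deformation retracts to its boundary. This contradicts the existence of its relative mod $2$ fundamental class.
\end{proof}

Next we compute the top compactly supported cohomology of $\tX$, with coefficients in $\F$. Let $L$ be the union of the walls. There is an exact sequence of $\Gamma$-modules
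\[H^{n-1}_c(L)\xrightarrow{\ \delta\ }H^n_c(\tX-L)\longrightarrow H^n_c(\tX)\longrightarrow H^n_c(L)=0.\]
A connected $k$-manifold without boundary has $H^k_c=\F$. So the first two terms are the groups of finite sets of walls and of finite sets of chambers, under symmetric difference. In a triangulation, an $(n-1)$-simplex of a wall is a face of exactly one $n$-simplex in each adjacent chamber. Hence, for a finite set $F$ of walls,
\[\delta F=\{\text{chambers containing an odd number of walls of }F\}.\]
Thus every class in $H^n_c(\tX)$ is represented by a finite set $P$ of chambers, and $[P]=0$ exactly when $P=\delta F$ for some $F$.

\begin{Prop}\label{elliptic}
Each chamber represents a non-zero class in $H^n_c(\tX)$. The stabilizer of any non-zero class fixes a vertex of $T$.
\end{Prop}

\begin{proof}
We first show:
\begin{itemize}
\item[$(\ddagger)$] If $F$ is a finite set of walls and $B\in F$, then $\delta F$ meets every component $C$ of $T-\{B\}$.
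\end{itemize}
Among the walls of $F$ in $C\cup\{B\}$, take one, $B'$, farthest from $B$. Choose a chamber $W\in C$ adjacent to $B'$ and farther from $B$ than $B'$ is. The other walls of $W$ are farther still, so they are not in $F$. Hence $W\in\delta F$, proving $(\ddagger)$.

By $(\ddagger)$ and thickness, $\delta F$ is empty or has at least three elements. So a single chamber represents a non-zero class.

Now suppose $[P]\neq0$, and let $K$ be a finite subtree containing $P$. Let $g$ fix $[P]$, so that $P+gP=\delta F$ for some $F$. Suppose that $d(K,gK)\geq3$. Then there is a wall $B$ such that $K$ and $gK$ lie in different components of $T-\{B\}$. By thickness there is a third component, and it misses $\delta F$. So $B\notin F$, by $(\ddagger)$. If $C$ is the component containing $K$, it follows that
\[P=(\delta F)\cap C=\delta(F\cap C),\]
which contradicts $[P]\neq0$.

Hence $d(K,gK)\leq2$ for every $g$ fixing $[P]$, and the stabilizer of $[P]$ has a bounded orbit in $T$. It fixes the center of this orbit. Since it does not exchange walls with chambers, it fixes a vertex.
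\end{proof}

Now let $X_1,X_2$ be two such P-manifolds, with trees $T_1,T_2$. Use a given isomorphism to identify both fundamental groups with $\Gamma$.

\begin{Prop}\label{trees}
The dimensions of $X_1$ and $X_2$ agree, and there is a $\Gamma$-equivariant isomorphism $\theta:T_1\to T_2$ taking chambers to chambers and walls to walls.
\end{Prop}

\begin{proof}
Both $X_i$ are finite $K(\Gamma,1)$ complexes. A homotopy equivalence between them lifts to an equivariant proper homotopy equivalence, so $H^*_c(\tX_1)\cong H^*_c(\tX_2)$ as $\Gamma$-modules. By Proposition \ref{elliptic}, the dimension is the top degree in which this cohomology is non-zero. So the dimensions agree.

Let $W$ be a chamber of $\tX_1$. The group $\Gamma_W$ fixes the non-zero class $[W]$, and therefore fixes a non-zero class in $H^n_c(\tX_2)$. By Proposition \ref{elliptic} it fixes a vertex of $T_2$, and hence a chamber $W'$. By symmetry, $\Gamma_{W'}$ fixes a chamber $W''$ of $\tX_1$. Thus
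\[\Gamma_W\subset\Gamma_{W'}\subset\Gamma_{W''}.\]
Lemma \ref{stab}(2) gives $W''=W$, so $\Gamma_W=\Gamma_{W'}$. The two trees therefore have the same chamber stabilizers. Distinct chambers have distinct stabilizers, so we obtain an equivariant bijection $\theta$ between the chambers.

By Lemma \ref{stab}(1), $\theta$ preserves the relation of sharing a wall. Since $T_i$ is a tree, its walls correspond exactly to the maximal sets of chambers that pairwise share a wall. So $\theta$ extends equivariantly to the walls.
\end{proof}

An equivariant isomorphism of Bass--Serre trees induces an isomorphism of the quotient graphs of groups, so Corollary \ref{diagram} follows. To build a homeomorphism we use topological rigidity for manifolds, in the following form.

\begin{Thm}\label{FJ}
Let $N,N'$ be compact aspherical manifolds of dimension $\geq5$, possibly with boundary, whose fundamental groups are word hyperbolic. A homotopy equivalence $N\to N'$ that restricts to a homeomorphism $\partial N\to\partial N'$ is homotopic, rel boundary, to a homeomorphism.
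\end{Thm}

For closed negatively curved manifolds this is due to Farrell and Jones \cite{FJ}. As stated, it follows from the Farrell--Jones conjectures for hyperbolic groups, proved in \cite{BLR,BL}. The deduction for manifolds with boundary is written out in \cite[\S3]{DH}.

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $V$ be a wall or chamber of $\tX_1$. We claim that every $\Gamma_V$-equivariant homeomorphism $\partial V\to\partial(\theta V)$ extends to a $\Gamma_V$-equivariant homeomorphism $V\to\theta V$.

Since $\Gamma_V$ acts freely on $V$ and $\theta V$ is contractible, the given map extends to an equivariant map $V\to\theta V$. This descends to a homotopy equivalence $V/\Gamma_V\to\theta V/\Gamma_V$ that is a homeomorphism on the boundary. These manifolds have dimension at least $n-1\geq5$, and $\Gamma_V$ is hyperbolic. Apply Theorem \ref{FJ} and lift the homotopy. This proves the claim.

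Apply the claim to one wall in each $\Gamma$-orbit, where the boundary is empty, and translate by $\Gamma$. We obtain an equivariant homeomorphism between the unions of the walls, taking each $B$ to $\theta B$. Since $\theta$ preserves incidence, it takes $\partial W$ onto $\partial(\theta W)$ for every chamber $W$. Now apply the claim to one chamber in each orbit, and translate again. The result is a $\Gamma$-equivariant homeomorphism $\tX_1\to\tX_2$. It descends to a homeomorphism $X_1\to X_2$ inducing the given isomorphism.
\end{proof}

\end{document}
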